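\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rD}{\boldsymbol{r}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bigO}[1]{O\left(#1\right)}
\newcommand{\bigOm}[1]{\Omega\left(#1\right)}

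\title{A Short Proof of the Sample--Query Tradeoffs for\\ Distribution Testing with Verification Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{verification query} model of Black and Ye, a tester for $\p$ receives samples from a mixture $\lambda\p+(1-\lambda)\q$ and may ask which component produced any given sample. Their main result is a tight tradeoff on a domain of size $n$: with $m\ll n$ samples (and enough for the task to be possible), uniformity and identity testing take $\Theta(\frac{n}{m\eps^4\lambda^2})$ queries, and closeness testing takes $\Theta(\frac{n^2}{m^2\eps^4\lambda^3})$ queries.

We give a short, self-contained proof of all four bounds. Both upper bounds come from one tester, which flattens the sources and then verifies every collision. Both lower bounds come from one hard instance, designed so that the information revealed by a query can be read off from Parseval's identity. The proof also extends the lower bounds from $m\le n/100$ to all $m\le n$.
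\end{abstract}

\section{Introduction}

When most of a data source is irrelevant to the task at hand, the expensive step is often checking which data points matter. Black and Ye \cite{BY25} showed that a distribution tester can save on such checks by collecting more unchecked data, and they determined the exact rate of exchange. Their proof has four parts: separate analyses of a uniformity tester and a closeness tester, and a long mutual information calculation for each of two hard instances. This paper is about the following question:

\begin{center}
\emph{Can one tester and one hard instance account for the whole tradeoff, with little calculation?}
\end{center}

We show that they can.

\paragraph{The Verification Query Model.}
A \emph{source} for a distribution $\p$ on $[n]$ is a mixture $\rD=\lambda\p+(1-\lambda)\q$, where $\q$ is arbitrary. Each sample is independently \emph{clean} (drawn from $\p$) with probability $\lambda$, and is otherwise \emph{dirty} (drawn from $\q$). This \emph{label} is hidden. A \emph{verification query} reveals the label of one sample, and queries may be chosen adaptively.

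\subsection{Our Results: One Tester and One Hard Instance}

We consider three tasks. In each, the tester must be correct with probability at least $2/3$, whatever the contaminating distributions are.
\begin{itemize}
\item \emph{Identity.} Given a source for $\p$ and an explicit $\p^*$, accept if $\p=\p^*$ and reject if $\tv(\p,\p^*)>\eps$.
\item \emph{Uniformity.} This is identity testing with $\p^*=U_n$, the uniform distribution on $[n]$.
\item \emph{Closeness.} Given sources $\rD_1,\rD_2$ for $\p_1,\p_2$ with a common $\lambda$, accept if $\p_1=\p_2$ and reject if $\tv(\p_1,\p_2)>\eps$.
\end{itemize}
As in \cite{BY25}, the upper bounds do not assume that $\lambda$ is known,\footnote{As there, the tester starts by estimating $\lambda$, so its cost is random. We prove that with probability at least $0.9$ it is correct \emph{and} stays within the stated bounds. If $\lambda$ is known, aborting at these bounds makes them hold on every run.} while the lower bounds apply even to testers that know $\lambda$ exactly. Throughout, $m$ is a positive integer.

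\paragraph{Tight Sample vs.\ Query Tradeoffs.}
The next four theorems contain Theorems 1.2--1.5 of \cite{BY25}.

\begin{restatable}[Uniformity testing upper bound]{theorem}{UnifUB}\label{thm:unif-ub}
Let $\eps,\lambda\in(0,1)$ and $m\le O(n)$. Identity, and hence uniformity, can be tested with $\bigO{m+\frac{\sqrt n}{\eps^2\lambda}}$ samples and $\bigO{\frac{n}{m\eps^4\lambda^2}}$ queries.
\end{restatable}

\begin{restatable}[Uniformity testing lower bound]{theorem}{UnifLB}\label{thm:unif-lb}
Let $\lambda\le\frac12$, $\eps<0.1$ and $n\ge4$. A uniformity tester that takes $m\le n$ samples must make $\bigOm{\frac{n}{m\eps^4\lambda^2}}$ queries.
\end{restatable}

\begin{restatable}[Closeness testing upper bound]{theorem}{CloseUB}\label{thm:close-ub}
Let $\eps,\lambda\in(0,1)$ and $m\le O(n)$. Closeness can be tested with $\bigO{m+\frac{n^{2/3}}{\eps^{4/3}\lambda}+\frac{\sqrt n}{\eps^2\lambda^{3/2}}}$ samples and $\bigO{\frac{n^2}{m^2\eps^4\lambda^3}}$ queries.
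\end{restatable}

\begin{restatable}[Closeness testing lower bound]{theorem}{CloseLB}\label{thm:close-lb}
Let $\lambda\le\frac12$, $\eps<0.1$ and $n\ge4$. A closeness tester that takes $m\le n$ samples from each source must make $\bigOm{\frac{n^2}{m^2\eps^4\lambda^3}}$ queries.
\end{restatable}

These statements are slightly stronger than the originals. The lower bounds of \cite{BY25} assume $m\le n/100$. Their closeness tester has $\frac{1}{\eps^4\lambda^3}$ as the last term of its sample complexity, and that bound follows from ours because
\[
\frac{\sqrt n}{\eps^2\lambda^{3/2}}=\left(\frac{n^{2/3}}{\eps^{4/3}\lambda}\right)^{3/4}\left(\frac{1}{\eps^4\lambda^3}\right)^{1/4}\le\frac{n^{2/3}}{\eps^{4/3}\lambda}+\frac{1}{\eps^4\lambda^3}.
\]

\paragraph{Paper organization.}
Section~\ref{sec:tech} outlines the argument and Section~\ref{sec:prelim} collects the standard facts it uses. The upper bounds are proved in Section~\ref{sec:ub} and the lower bounds in Section~\ref{sec:lb}.

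\subsection{Discussion and Open Questions}

We treat the tradeoff theorems only. The further results of \cite{BY25}, on bias estimation, superlinear sample sizes, adaptive adversaries and known mixtures, are not reproved here. Our tester relies on independent Poisson counts, and it would be interesting to have an equally short analysis for adversarial contamination. One may also ask whether our hard instance can be adapted to give tight bounds when $n\ll m\ll n/(\eps^2\lambda)$. We have made no attempt to optimize constants.

\subsection{Related Work and Comparison with the Original Proof}

We know of no proof of these tradeoffs other than that of \cite{BY25}, and we refer to that paper for neighboring models such as semi-verified learning \cite{CSV17}.

\paragraph{On the Upper Bounds.}
The plan of flattening the mixture and spending queries only on collisions is due to Black and Ye. Flattening, its use for identity testing, and the observation that only one of two distributions needs a small $\ell_2$ norm are due to Diakonikolas and Kane \cite{DK16}. Our statistic is the $\ell_2$ estimator of Chan, Diakonikolas, Valiant and Valiant \cite{CDVV14}. The fact that such statistics ignore isolated samples was exploited, for a different purpose, in \cite{DGKPP21}.

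The testers of \cite{BY25} \emph{estimate} a collision statistic by querying random collisions. Their analysis also needs an estimate of the number of clean samples and Goldreich's reduction \cite{Gol20} (for uniformity), and a bound on the error caused by unequal numbers of clean samples (for closeness). We compute the statistic exactly, and none of these steps is needed.

\paragraph{On the Lower Bounds.}
We keep several ideas of \cite{BY25}: the mixture is the same in yes and no instances, heavy elements hide the informative collisions, a $\lambda$ fraction of the heavy elements carry extra clean mass in the closeness instance, and a query is allowed to reveal a whole bucket. The paired perturbation is Paninski's \cite{Pan08}. Masking by heavy elements goes back to \cite{BFRSW13,Val11}, and we place them independently at random as in \cite{DK16}. Adaptivity is handled by the chain rule, as in lower bounds for bandits \cite{ACFS02}.

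What we add is a choice of masses that replaces the two term-by-term Poisson calculations of \cite[Section 6]{BY25} by one short estimate. We also normalize the instance exactly, by the common device of putting leftover mass on spare elements, so that the mixture parameter is precisely $\lambda$.

\section{Technical Overview}\label{sec:tech}

\subsection{Upper Bounds}

If $\norm{\p_2}_2^2\le b$, the standard closeness tester needs about $n\sqrt b/\eps^2$ clean samples, hence $s\approx n\sqrt b/(\eps^2\lambda)$ samples from the sources. Its statistic does not depend on samples that are alone in their bucket. After flattening with $m$ samples, only about $s^2/m$ of the $s$ samples are not alone, so we verify all of those. We can arrange $b=1/n$ when $\p_2$ is known and $b\approx1/(\lambda m)$ when it is not. In both cases $s^2/m$ is already the query bound we want.

\subsection{Lower Bounds}

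We group elements into cells. Most cells are \emph{light}, with about $\lambda m/n$ samples in expectation, and about $m$ cells are \emph{heavy}, with a constant number. Only light cells differ between yes and no instances. Their labels are fair coins in the first case, and have a bias of order $\eps$ with a random sign in the second. A single label therefore reveals nothing, and a few labels reveal $O(\eps^4)$ information.

A cell with two or more samples is light with probability $O(\theta)$, where $\theta=\lambda^2m/n$. So a query is worth $O(\eps^4\theta)$, which gives the uniformity bound. For closeness, we give a $\lambda$ fraction of the heavy cells fair labels too. These \emph{decoys} look like unperturbed light cells even after they are queried, which lowers the worth of a query to $O(\eps^4\theta^2/\lambda)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Poisson Sampling.}
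Drawing $\Poi(s)$ independent samples from a distribution $D$ is the same as creating $\Poi(sD[i])$ copies of each outcome $i$, independently, and listing them in uniformly random order. We apply this with outcomes of the form (element, label).

\begin{fact}[{\cite[Section 3]{CDVV14}}]\label{fact:moments}
If $A\sim\Poi(\mu)$ and $B\sim\Poi(\nu)$ are independent, then $(A-B)^2-A-B$ has mean $(\mu-\nu)^2$ and variance $2(\mu+\nu)^2+4(\mu+\nu)(\mu-\nu)^2$.
\end{fact}

\begin{proof}
With $a=A-\mu$ and $b=B-\nu$, the variable equals $(\mu-\nu)^2+2(\mu-\nu)(a-b)+(a^2-A)+(b^2-B)-2ab$. We have $\EX a^2=\EX a^3=\mu$ and $\EX a^4=3\mu^2+\mu$, and likewise for $b$. So the last four terms are centered and uncorrelated, with variances $4(\mu-\nu)^2(\mu+\nu)$, $2\mu^2$, $2\nu^2$ and $4\mu\nu$.
\end{proof}

\paragraph{Information Theory.}
Write $\chi^2(P\|P')=\sum_y(P(y)-P'(y))^2/P'(y)$. We use the chain rule for KL divergence and the textbook inequalities $2\tv(P,P')^2\le\KL(P\|P')\le\chi^2(P\|P')$, the first of which is Pinsker's. For $a\ge0$ and $b>0$ we have $\KL(\Poi(a)\|\Poi(b))=a\ln(a/b)-a+b\le(a-b)^2/b$, so
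\begin{equation}\label{eq:poi-tv}
\tv(\Poi(a),\Poi(b))\le|a-b|/\sqrt b.
\end{equation}

\paragraph{Split Distributions and Flattening \cite{DK16}.}
Given positive integers $a_1,\dots,a_n$, we \emph{split} a sample $i$ by sending it to a uniformly random one of $a_i$ buckets reserved for $i$. This turns a distribution $D$ into a distribution $D'$ on $n'=\sum_ia_i$ buckets, with $\norm{D'}_2^2=\sum_iD[i]^2/a_i$. Splitting is linear, preserves total variation distance, and turns a source for $\p$ into a source for $\p'$. If $F\sim\Poi(\mu)$ with $\mu>0$, then
\begin{equation}\label{eq:flat}
\EX\left[\frac1{1+F}\right]=\frac{1-e^{-\mu}}{\mu}\le\frac1\mu.
\end{equation}

\paragraph{Estimating the Mixture Parameter.}
Draw and query samples until $400$ are clean. Let $T$ be the number drawn and put $\hl=400/T\le1$. Since $\EX T=400/\lambda$ and $\Var(T)\le400/\lambda^2$, Chebyshev's inequality shows that with probability at least $0.99$,
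\begin{equation}\label{eq:lambda}
\hl/2\le\lambda\le3\hl/2,\qquad\text{and in particular}\qquad T=O(1/\lambda).
\end{equation}

\section{Uniformity and Closeness Testing}\label{sec:ub}

\UnifUB*
\CloseUB*

We treat identity testing as closeness testing with $\p_1=\p$ and $\p_2=\p^*$. To simulate the second source, draw a fresh sample from the real one, keep its hidden label, and replace its value by an independent draw from $\p^*$. This is a source for $\p^*$ with exactly the same $\lambda$.

The tester takes the estimate $\hl$ and a real parameter $k\in[1,n]$. For a large absolute constant $C$, set
\[
b=\begin{cases}1/n&\text{for identity,}\\1/(\hl k)&\text{for closeness,}\end{cases}
\qquad s=\frac{Cn\sqrt b}{\eps^2\hl},
\qquad\tau=\frac{(\hl s\eps)^2}{800n}=\frac{C^2nb}{800\eps^2}.
\]

\begin{mdframed}
\begin{enumerate}
\item \textbf{(Flattening.)} Draw $\Poi(k)$ samples from each source, and let $F_i$ be the total number equal to $i$. Set $a_i=1+F_i$ for closeness, and $a_i=1+F_i+\lfloor n\p^*[i]\rfloor$ for identity. Discard these samples.
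\item \textbf{(Sampling.)} Draw $\Poi(s)$ samples from each source and split them according to $a_1,\dots,a_n$.
\item \textbf{(Queries.)} Query every sample that shares its bucket with another sample, from either source.
\item \textbf{(Decision.)} Let $A_j$ and $B_j$ be the numbers of clean samples in bucket $j$ from the two sources. Accept if and only if $Z:=\sum_j\big((A_j-B_j)^2-A_j-B_j\big)<\tau$.
\end{enumerate}
\end{mdframed}

A bucket with at most one sample contributes $0$ to $Z$ whatever the label is, so Step 3 determines $Z$.

\begin{lemma}\label{lem:tester}
Assume \eqref{eq:lambda}. With probability at least $0.95$, the tester is correct and uses $O(k+s)$ samples and $O(s^2/k)$ queries.
\end{lemma}

\begin{proof}
We have $F_i\sim\Poi(k(\rD_1[i]+\rD_2[i]))$ and $\rD_2[i]\ge\lambda\p_2[i]$. For identity we also have $a_i\ge n\p_2[i]$. With \eqref{eq:flat} and \eqref{eq:lambda}, this gives
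\begin{equation}\label{eq:three}
\EX\norm{\rD_1'+\rD_2'}_2^2\le2/k,\qquad\EX\norm{\p_2'}_2^2\le2b,\qquad\EX n'\le2n+2k\le4n.
\end{equation}

\emph{Sample and query complexity.} The expected number of samples is $2k+2s$. Given Step 1, bucket $j$ holds $Y_j\sim\Poi(s(\rD_1'[j]+\rD_2'[j]))$ samples and costs at most $Y_j(Y_j-1)$ queries. So the expected number of queries is at most $s^2\,\EX\norm{\rD_1'+\rD_2'}_2^2\le2s^2/k$. By Markov's inequality, both costs are as claimed with probability at least $0.98$.

\emph{Correctness.} By \eqref{eq:three} and Markov's inequality, with probability at least $0.98$ Step 1 yields $n'\le400n$ and $\norm{\p_2'}_2^2\le200b$. Fix such an outcome. The $A_j$ and $B_j$ are independent Poisson variables with mean vectors $\mu=\lambda s\p_1'$ and $\nu=\lambda s\p_2'$. Put $\Delta=\norm{\mu-\nu}_2$ and $W=\norm{\mu+\nu}_2\le\Delta+2\norm{\nu}_2$. By Fact~\ref{fact:moments},
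\[
\EX Z=\Delta^2,\qquad\Var(Z)\le2W^2+4W\Delta^2.
\]
If $\p_1=\p_2$, then $\Delta=0$. If $\tv(\p_1,\p_2)>\eps$, then $\Delta^2\ge(2\eps\lambda s)^2/n'\ge2\tau$ by Cauchy--Schwarz. In either case an error requires $|Z-\Delta^2|\ge G/2$, where $G=\max(\Delta^2,2\tau)$. By Chebyshev's inequality this has probability at most $8(W/G)^2+16W/G$. Finally, $\norm{\nu}_2\le\frac32\hl s\sqrt{200b}\le22Cnb/\eps^2$ and $nb\ge1$, so
\[
\frac WG\le\frac1{\sqrt{2\tau}}+\frac{\norm{\nu}_2}{\tau}=O(1/C).
\]
For large $C$, the error probability is at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unif-ub} and~\ref{thm:close-ub}]
Compute $\hl$ and run the tester. With probability at least $0.9$, both \eqref{eq:lambda} and the conclusion of Lemma~\ref{lem:tester} hold. The $O(1/\lambda)$ cost of computing $\hl$ is absorbed by all the claimed bounds.

For identity, take $k=\min(m,n)=\Theta(m)$. Then $s=O(\frac{\sqrt n}{\eps^2\lambda})$ and $s^2/k=O(\frac{n}{m\eps^4\lambda^2})$.

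For closeness, let $k_0=n^{2/3}/(\eps^{4/3}\hl)$ and take $k=\min(n,\max(m,k_0))$. Then $k=\Omega(m)$, $k\le m+k_0$, and
\[
s=\frac{Ck_0^{3/2}}{\sqrt k}\le Ck_0+\frac{Ck_0^{3/2}}{\sqrt n}=\bigO{\frac{n^{2/3}}{\eps^{4/3}\lambda}+\frac{\sqrt n}{\eps^2\lambda^{3/2}}},
\qquad
\frac{s^2}{k}=\frac{C^2k_0^3}{k^2}=\bigO{\frac{n^2}{m^2\eps^4\lambda^3}}.\qedhere
\]
\end{proof}

\section{Sample Query Tradeoff Lower Bounds}\label{sec:lb}

\UnifLB*
\CloseLB*

\subsection{The Hard Instance}

The two proofs differ in one parameter: take $\beta=0$ for uniformity and $\beta=\lambda$ for closeness. Let
\[
M=10m,\qquad u=\lambda M/n\le5,\qquad\delta=10\eps<1,\qquad c=10^{-8},\qquad\gamma=cm/n.
\]
Fix $N=\lfloor n/4\rfloor\ge n/7$ disjoint pairs in $[n]$, called \emph{cells}. In each cell, one element $i$ has side $e_i=+1$ and the other has side $-1$. The remaining $n-2N$ elements form the \emph{reservoir}.

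\begin{definition}\label{def:instance}
Each cell independently receives a type and, independently of the type, a uniform sign $\sigma\in\{\pm1\}$. For $x\in\{0,1\}$, an element $i$ of the cell has the following clean rate $f_x[i]$ and dirty rate $g_x[i]$.
\begin{center}
\upshape
\begin{tabular}{|l|c|c|c|}
\hline
Type&Probability&$f_x[i]$&$g_x[i]$\\
\hline
light&$1-\gamma$&$u(1+x\delta\sigma e_i)$&$u(1-x\delta\sigma e_i)$\\
noisy&$(1-\beta)\gamma$&$u$&$20-u$\\
decoy&$\beta\gamma$&$10$&$10$\\
\hline
\end{tabular}
\end{center}
The leftovers $R_f=\lambda M-\sum_if_x[i]$ and $R_g=(1-\lambda)M-\sum_ig_x[i]$, where the sums run over elements of cells, depend only on the types. Extend $f_x$ and $g_x$ to $[n]$ by spreading $R_f$ and $R_g$ evenly over the reservoir, and set
\[
\p^{(x)}=\frac{f_x}{\lambda M},\qquad\q^{(x)}=\frac{g_x}{(1-\lambda)M},\qquad\rD^{(x)}=\lambda\p^{(x)}+(1-\lambda)\q^{(x)}.
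\]
\end{definition}

If $\beta=0$, then $\p^{(0)}=U_n$. A uniformity tester will face the source $\rD^{(x)}$, and a closeness tester the pair $(\rD^{(x)},\rD^{(0)})$. Only the leftovers tie the cells together, so we replace them by their means, which are positive by \eqref{eq:leftover} below.

\begin{definition}[Experiment $\cE_x$]\label{def:experiment}
Draw the types and signs, and then build two lists of samples, with all counts independent. For each element $i$ of a cell, the first list gets $\Poi(f_x[i])$ clean and $\Poi(g_x[i])$ dirty copies of $i$, and the second gets $\Poi(f_0[i])$ clean and $\Poi(g_0[i])$ dirty copies. Each list also gets $\Poi(\EX R_f)$ clean and $\Poi(\EX R_g)$ dirty samples drawn uniformly from the reservoir. Each list is then put in uniformly random order, with its labels hidden.
\end{definition}

\begin{lemma}[Testers recover $x$]\label{lem:reduction}
Suppose there is a uniformity tester (if $\beta=0$) or a closeness tester (if $\beta=\lambda$) using $m$ samples per source and $Q$ queries. Then some $Q$-query algorithm outputs $x$ with probability at least $0.6$ in $\cE_x$, for both $x\in\{0,1\}$.
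\end{lemma}

\begin{lemma}[Information from queries]\label{lem:info}
Let $\theta=\lambda^2m/n$, and let $\mathcal{O}_x$ be the law of the output of an adaptive $Q$-query algorithm in $\cE_x$. With the convention $\theta^2/0=\infty$,
\[
\KL(\mathcal{O}_1\|\mathcal{O}_0)=O\big(Q\,\eps^4\min(\theta,\theta^2/\beta)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:unif-lb} and~\ref{thm:close-lb}]
The algorithm of Lemma~\ref{lem:reduction} has $\tv(\mathcal{O}_1,\mathcal{O}_0)\ge0.2$, so $\KL(\mathcal{O}_1\|\mathcal{O}_0)\ge0.08$. For $\beta=0$, Lemma~\ref{lem:info} gives $Q=\Omega(\frac1{\eps^4\theta})=\Omega(\frac n{m\eps^4\lambda^2})$. For $\beta=\lambda$, it gives $Q=\Omega(\frac\lambda{\eps^4\theta^2})=\Omega(\frac{n^2}{m^2\eps^4\lambda^3})$.
\end{proof}

\subsection{Information from Queries: Proof of Lemma~\ref{lem:info}}

\begin{proof}
We may generate $\cE_x$ by first drawing unlabeled samples of each element at the total rate $f+g$, and then making each one clean independently with probability $f/(f+g)$. The total rate is $2u$ for an element of a light cell and $20$ for an element of any other cell, regardless of $x$, $\sigma$ and the list. So the number of samples in a cell, over both lists, is $\Poi(8u)$ if the cell is light and $\Poi(80)$ otherwise. Given this number, each sample has a uniformly random list and side.

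Let $V$ consist of the unlabeled lists, the labels of the reservoir samples, and the algorithm's coins. The law of $V$ does not depend on $x$. We give $V$ to the algorithm and condition on it. The cells remain independent, and each sign remains uniform and independent of the type.

\emph{One cell.} Consider a cell with $k$ samples. By Bayes' rule it is light with probability
\begin{equation}\label{eq:posterior}
\pi=\frac{(1-\gamma)e^{-8u}(8u)^k}{(1-\gamma)e^{-8u}(8u)^k+\gamma e^{-80}80^k}\le\frac{e^{80}}{\gamma}\left(\frac{\lambda m}{n}\right)^k,
\end{equation}
and it is a decoy with probability $(1-\pi)\beta$. Write its labels as $\ell\in\{\pm1\}^k$, with $+1$ for clean. The law of $\ell$ is
\[
P_x=\pi L_x+(1-\pi)\beta\,U+(1-\pi)(1-\beta)K,
\]
where $L_x$, $U$ and $K$ are its laws in a light, a decoy and a noisy cell. Here $U$ is uniform on $\{\pm1\}^k$, $L_0=U$, and $K$ does not depend on $x$. Thus $P_1-P_0=\pi(L_1-U)$ and $P_0\ge\max(\pi,\beta)\,U$ pointwise, which gives
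\begin{equation}\label{eq:dilute}
\KL(P_1\|P_0)\le\chi^2(P_1\|P_0)\le\frac{\pi^2}{\max(\pi,\beta)}\,\chi^2(L_1\|U).
\end{equation}
Let $t_j$ be the side of the $j$-th sample if it is in the first list, and $t_j=0$ otherwise. Then
\[
\frac{L_1(\ell)}{U(\ell)}=\EX_\sigma\prod_{j=1}^k(1+\delta\sigma t_j\ell_j)=1+\sum_{\substack{\emptyset\ne S\subseteq[k]\\|S|\text{ even}}}\delta^{|S|}\prod_{j\in S}t_j\ell_j.
\]
If $k\le1$, the sum is empty and $P_1=P_0$. Suppose $k\ge2$. The monomials $\prod_{j\in S}\ell_j$ are orthonormal under $U$, so $\chi^2(L_1\|U)\le2^k\delta^4$ by Parseval's identity. Since $2\lambda m/n\le1$, \eqref{eq:posterior} gives $2^k\pi\le e^{80}(2\lambda m/n)^2/\gamma=O(\theta)$. By \eqref{eq:dilute}, uniformly in $k$,
\begin{equation}\label{eq:one-cell}
\KL(P_1\|P_0)\le\delta^4\min\big(2^k\pi,\,(2^k\pi)^2/\beta\big)=O\big(\eps^4\min(\theta,\theta^2/\beta)\big).
\end{equation}

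\emph{Adaptive queries.} Let a query reveal all labels in its cell, which only helps the algorithm. Given $V$, the algorithm opens at most $Q$ distinct cells, each determined by the earlier answers. The cells are independent, so conditioned on those answers the labels of the next cell still have that cell's law $P_x$. By the chain rule, the divergence between the laws of ($V$, answers) in $\cE_1$ and $\cE_0$ is at most $Q$ times the bound in \eqref{eq:one-cell}. The output is a function of $V$ and the answers, so the lemma follows.
\end{proof}

\subsection{From Testers to the Experiment: Proof of Lemma~\ref{lem:reduction}}

\begin{proof}
Feed the tester the first $m$ samples of each list (of the first list only, for uniformity), and forward its queries. Output $0$ if it accepts and $1$ if it rejects. If a list is too short, output anything.

\emph{The instance is valid.} Let $H$ be the number of cells that are not light and $H'$ the number of decoys, so $\EX H\le cm/4$ and $\EX H'\le c\lambda m/4$. If all cells were light, their clean rates and their dirty rates would each sum to $2Nu\le5\lambda m$. Only decoys change the clean sum, each adding between $0$ and $20$. Each cell that is not light adds between $0$ and $40$ to the dirty sum. Since the types are independent and $\lambda\le\frac12$,
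\begin{equation}\label{eq:leftover}
\begin{aligned}
R_f&\ge5\lambda m-20H',&\qquad\EX R_f&\ge\lambda m,&\qquad\Var(R_f)&\le20^2\,\EX H'\le100c\lambda m,\\
R_g&\ge2.5m-40H,&\EX R_g&\ge m,&\Var(R_g)&\le40^2\,\EX H\le400cm.
\end{aligned}
\end{equation}
Call the types \emph{good} if $H'\le\lambda m/4$ and $H\le m/40$. By Markov's inequality this fails with probability at most $11c$. For good types $R_f,R_g\ge0$, so $\p^{(x)}$ and $\q^{(x)}$ are probability distributions, and
\[
\tv(\p^{(1)},\p^{(0)})=\frac{(N-H)\delta}{n}\ge\left(\frac17-\frac1{40}\right)10\eps>\eps.
\]

\emph{The experiment is close to the instance.} Fix good types and any signs. Suppose first that Definition~\ref{def:experiment} used $R_f,R_g$ in place of their means. The lists would then be $\Poi(M)$ independent samples from $\rD^{(x)}$ and from $\rD^{(0)}$, which are sources with parameter exactly $\lambda$. A list of length $Y\sim\Poi(10m)$ is too short with probability at most $2^m\,\EX2^{-Y}=(2e^{-5})^m<0.014$. So the output would be $x$ with probability at least $2/3-0.028$.

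Returning to the means changes only four Poisson counts. By \eqref{eq:poi-tv}, it changes the success probability by at most
\[
\frac{2|R_f-\EX R_f|}{\sqrt{\EX R_f}}+\frac{2|R_g-\EX R_g|}{\sqrt{\EX R_g}}.
\]
By \eqref{eq:leftover}, the expectation of this quantity over all types is at most $20\sqrt c+40\sqrt c=0.006$. The success probability in $\cE_x$ is therefore at least $2/3-0.028-0.006-11c>0.6$.
\end{proof}

\begin{thebibliography}{DGKPP21}

\bibitem[ACFS02]{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
\emph{SIAM Journal on Computing}, 32(1), 2002.

\bibitem[BFRSW13]{BFRSW13}
T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White.
Testing closeness of discrete distributions.
\emph{Journal of the ACM}, 60(1), 2013. arXiv:1009.5397.

\bibitem[BY25]{BY25}
H.~Black and C.~Ye.
Distribution testing in the presence of arbitrarily dominant noise with verification queries.
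arXiv:2509.17269, 2025.

\bibitem[CDVV14]{CDVV14}
S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant.
Optimal algorithms for testing closeness of discrete distributions.
In \emph{SODA}, 2014. arXiv:1308.3946.

\bibitem[CSV17]{CSV17}
M.~Charikar, J.~Steinhardt, and G.~Valiant.
Learning from untrusted data.
In \emph{STOC}, 2017.

\bibitem[DGKPP21]{DGKPP21}
I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, J.~Peebles, and E.~Price.
Optimal testing of discrete distributions with high probability.
In \emph{STOC}, 2021. arXiv:2009.06540.

\bibitem[DK16]{DK16}
I.~Diakonikolas and D.~M. Kane.
A new approach for testing properties of discrete distributions.
In \emph{FOCS}, 2016. arXiv:1601.05557.

\bibitem[Gol20]{Gol20}
O.~Goldreich.
The uniform distribution is complete with respect to testing identity to a fixed distribution.
In \emph{Computational Complexity and Property Testing}, Springer, 2020.

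\bibitem[Pan08]{Pan08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Transactions on Information Theory}, 54:4750--4755, 2008.

\bibitem[Val11]{Val11}
P.~Valiant.
Testing symmetric properties of distributions.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\end{thebibliography}

\end{document}
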